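# Topological stability of pure nilpotent structures on collapsed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the pure nilpotent Killing structures of two sufficiently collapsed complete manifolds of bounded sectional curvature are topologically conjugate whenever the manifolds are related by a homeomorphism with a given modulus of continuity in both directions. A controlled homotopy equivalence also suffices. Singular orbits are allowed, the diameter is unrestricted, and the collapsing rates need not be comparable. In general the conjugacy cannot be smooth, even for uniformly bi-Lipschitz metrics on $S^9$. This extends the stability theorem of Jiang and Xu and corrects its conclusion.

## 0. Introduction

### 0.1. Background

By Cheeger, Fukaya and Gromov [CFG], a sufficiently collapsed complete manifold with $|\sec|\le1$ carries a *nilpotent Killing structure*. This is a sheaf $\mathfrak n$ of nilpotent Lie algebras of local Killing fields of a nearby metric, whose compact orbits contain the collapsed directions. It is *pure* when the sheaf is locally constant. Orbits of a pure structure can have different dimensions. Existence theorems under Ricci curvature bounds are given in [HKRX] and [Wa].

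How much does $\mathfrak n$ depend on the metric? Structures belonging to one metric are compared in [CFG, §7], and continuous families are treated in [PRT]. Jiang and Xu [JX, Theorem 0.1] state that the pure structures of two sufficiently collapsed $L$-bi-Lipschitz metrics become equal or nested after a diffeomorphism. For collapse over a manifold under bounded Ricci curvature and Reifenberg local covering geometry, Jiang, Kong and Xu [JKX, Theorems 1.1, 1.2] obtain smooth stability of the fibrations if either $L$ is close to $1$ or the difference of the Levi-Civita connections is also bounded.

We prove that topological stability needs no Lipschitz hypothesis, and that smooth stability does not follow from one.

### 0.2. Main results

Let $\mathcal M(n,v)$ be the class of triples $(M,g,\mathfrak n)$ such that $(M,g)$ is a complete connected $n$-manifold with $|\sec|\le1$, $\mathfrak n$ is a pure nilpotent Killing structure for $g$, and the orbit space $X=M/\mathfrak n$ satisfies
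$$\operatorname{vol}B_1(x)\ge v\qquad\text{for all }x\in X. \tag{0.1}$$
Volume is taken in the dimension of $X$. Thus (0.1) says that the orbits contain all collapsed directions.

A *modulus* is a continuous increasing concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. For a homeomorphism $\Phi$, we write $\Phi_*\mathfrak n_1\subset\mathfrak n_2$ if $\Phi$ conjugates the local flows of $\mathfrak n_1$ to local flows of $\mathfrak n_2$ through an injective homomorphism of sheaves of Lie algebras. If $\Phi_*\mathfrak n_1=\mathfrak n_2$, we call $\Phi$ a *conjugacy*.

**Theorem 0.1.** *For all $n$, $v,\tau>0$ and every modulus $\omega$, there is $\epsilon>0$ with the following property. Let $(M_i,g_i,\mathfrak n_i)\in\mathcal M(n,v)$, $i=1,2$, have all orbits of diameter $\le\epsilon$. Let $h:M_1\to M_2$ be a homeomorphism such that $h$ and $h^{-1}$ have modulus of continuity $\omega$. Then $h$ is homotopic to a conjugacy $\Phi$ with $d(\Phi,h)<\tau$.*

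Theorem 2.1 below is stronger: there $h$ is only a controlled homotopy equivalence. In the Lipschitz case we also obtain the nested alternative.

**Theorem 0.2.** *For all $n,v,L$ there is $\epsilon>0$ with the following property. Let $(M_i,g_i,\mathfrak n_i)\in\mathcal M(n,v)$, $i=1,2$, be $L$-bi-Lipschitz homeomorphic, and let the orbits of $\mathfrak n_1$ have diameter $\le\epsilon$. Then $\Phi_*\mathfrak n_1\subset\mathfrak n_2$ for some homeomorphism $\Phi$. Equality holds if the stalks have the same dimension.*

Neither theorem holds with a diffeomorphism $\Phi$. Let $\Sigma$ be the exotic $8$-sphere.

**Theorem 0.3.** *For each $n\ge9$ there are $L$ and $v$ such that, for every $\epsilon>0$, the manifold $M=S^9\times T^{n-9}$ carries two structures $(M,g_i,\mathfrak n_i)\in\mathcal M(n,v)$ with these properties:*

1. *$L^{-2}g_1\le g_2\le L^2g_1$, and all orbits have diameter $\le\epsilon$;*
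2. *$\mathfrak n_1$ and $\mathfrak n_2$ are generated by free isometric torus actions with quotients $\mathbb CP^4$ and $\mathbb CP^4\#\Sigma$;*
3. *no diffeomorphism of $M$ carries either sheaf into the other.*

Smoothness does hold in low codimension.

**Corollary 0.4.** *In Theorems 0.1 and 0.2, suppose that all orbits of $\mathfrak n_1$ are principal and have codimension $\le3$. Then, after decreasing $\epsilon$, one can take $\Phi$ to be a diffeomorphism.*

**Remark 0.5.** (1) The proof of [JX, Theorem 0.1] first passes to invariant metrics, and then uses a lower bound for the injectivity radius of the orbit space in the frame bundle. That bound is equivalent to (0.1), by Lemma 3.1.

Structures at different scales are also covered. Suppose that $r_1\le r_2$ and that $(M_i,r_i^{-2}g_i,\mathfrak n_i)\in\mathcal M(n,v)$ have small orbits. Multiply both $g_i$ by $r_1^{-2}$. By Bishop–Gromov, (0.1) persists with $c(n)v$ in place of $v$, and Theorem 0.2 applies.

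(2) Theorem 0.3 shows that the smooth conclusion of [JX, Theorem 0.1] is false as stated. The step that fails is [JX, Proposition 2.2], which asserts that the two vertical distributions are close. Indeed, let $f_1$ project a thin flat $2$-torus to its long circle. Let $\varphi$ be a shrunken copy of a fixed diffeomorphism which is supported in a disc and turns a smaller disc through a right angle. Then $\varphi^*g_1$ is uniformly equivalent to $g_1$, but the fibers of $f_1$ and $f_1\circ\varphi$ are perpendicular at the center.

**Example 0.6.** The identity $S^1(1)\times S^1(\epsilon)\to S^1(1)\times S^1(\epsilon^2)$ is uniformly bi-Hölder, although the Lipschitz distance tends to infinity. So Theorem 0.1 allows incomparable collapsing rates. In particular, it compares the structures obtained from two bi-Hölder smoothings of one metric.

Section 1 collects preliminaries, and Section 2 outlines the argument. Sections 3–6 prove the stability results. Section 7 proves Theorem 0.3 and can be read independently.

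## 1. Notations and Preliminaries

### 1.1. Pure nilpotent Killing structures

We use the frame bundle description of [CFG]. A pure structure is a locally constant sheaf $\mathfrak n$ of nilpotent Lie algebras of Killing fields, whose lifted orbits in the orthonormal frame bundle are the compact fibers of an $O(n)$-equivariant Riemannian submersion $FM\to Y$. Then $X=Y/O(n)$ is an Alexandrov space with the same lower curvature bound as $M$. We write $p:M\to X$ and $O_x=p^{-1}(x)$.

On the universal cover $\tilde M$, the sheaf integrates to an isometric action of a simply connected nilpotent group $N$, normalized by the deck group. The elements of $N$ that act as deck transformations form a lattice $\Lambda$, and the fibers of $FM\to Y$ are copies of $\Lambda\backslash N$. The lift $\tilde\xi$ of $\xi\in\mathfrak n$ has length
$$|\xi|_z=\big(|\xi(z)|^2+|\nabla\xi(z)|^2\big)^{1/2}$$
at frames over $z$. We need three facts.

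**(N1)** If $\xi(z)=0$, then $\operatorname{ad}\xi$ is both nilpotent and skew for $|\cdot|_z$, so $\xi$ is central. Hence the universal cover of an orbit is a simply connected nilpotent group $Q=N/N_z^0$. Deck transformations act on $Q$ by affine maps, and the image of $\Lambda$ has finite index among them. In particular, orbits are aspherical.

**(N2)** The nearest point retraction $\varrho$ of a tube onto an orbit commutes with the local flows. It therefore induces surjective affine maps from the universal covers of nearby orbits to that of the central orbit.

**(N3)** The set of *free* points of $\tilde M$, at which no nonzero $\xi$ vanishes, is open, dense and connected. Indeed, the isotropy algebra at $z$ is central, so it acts faithfully on the normal space by commuting skew maps. A small normal vector with nonzero component in every nontrivial weight space gives a free point. The remaining points lie locally in finitely many submanifolds of codimension $\ge2$. This argument applies to any nilpotent algebra of local Killing fields.

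We also use the theorems of Auslander and Malcev; see [De]. An isomorphism between the fundamental groups of infranilmanifolds $\Gamma\backslash Q$ and $\Gamma'\backslash Q'$ maps $\Gamma\cap Q$ onto $\Gamma'\cap Q'$. This restriction extends uniquely to an isomorphism $Q\to Q'$. A homomorphism between simply connected nilpotent groups is determined by its values on a lattice.

Finally, a compactly supported probability measure $\mu$ on $Q$ has a unique *barycenter* $b$, defined by
$$\int\log(b^{-1}a)\,d\mu(a)=0$$
[BK, 8.1.8]. One finds it by solving modulo the center and then correcting by a central element. Consequently $b$ is continuous in continuous families with locally bounded support, and smooth in smooth families. By uniqueness, it commutes with homomorphisms and with left and right translations.

### 1.2. Stratified orbit spaces

Let $X$ be the orbit space of a smooth $O(n)$-manifold. Its *strata* are the components of the sets of constant orbit type. Let $\kappa(x)$ be the dimension of the stratum through $x$, and call a map *stratified* if it preserves $\kappa$.

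By the slice theorem, $X$ is near $x$ the product of $\mathbb R^{\kappa(x)}$ with the cone on a compact stratified set. Nearby points outside the stratum have larger $\kappa$. Thus $X$ is a CS set in the sense of [Si], and orbit type is constant on connected sets on which $\kappa$ is constant. We use three theorems.

**(S)** (Siebenmann [Si, Theorem 2.3 and §5]; cf. [Ka, Lemma 4.7].) Let $C\subset U\subset X$, with $C$ compact and $U$ open. Let $\iota_j:U\to X$ be stratified open embeddings converging uniformly to the inclusion. For large $j$ there are stratified homeomorphisms $H_j$ of $X$ which equal $\iota_j$ on $C$ and converge uniformly to the identity.

**(P)** (Palais; see [Br, II.7.3].) For metrizable spaces with an action of a compact Lie group, a homotopy of maps between the orbit spaces lifts equivariantly, provided that it preserves orbit types and an equivariant lift of its initial map is given.

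**(T)** (Illman [Il].) The space $X$ has a triangulation in which every open simplex lies in a stratum.

By *interleaving* we mean the following fact: if $f_2f_1$ and $f_3f_2$ are homotopy equivalences, then so are $f_1,f_2,f_3$.

## 2. Outline of the Proof of Theorem 0.1

Call a continuous map $h:M_1\to M_2$ an *$(\omega,\epsilon)$-equivalence* if there is a continuous $h':M_2\to M_1$ such that:

- $d(p_2hz,p_2hw)\le\omega(d(p_1z,p_1w))+\epsilon$ for all $z,w$, and likewise for $h'$;
- $h'h$ and $hh'$ are homotopic to the identities by homotopies whose tracks project to sets of diameter $\le\epsilon$ in $X_1$ and $X_2$.

**Theorem 2.1.** *For all $n,v,\omega,\tau$ there is $\epsilon>0$ such that every $(\omega,\epsilon)$-equivalence between members of $\mathcal M(n,v)$ is homotopic to a conjugacy, by a homotopy whose tracks have diameter $<\tau$ in $X_2$.*

Apply the smoothing theorem [CFG, Theorem 1.12] to the universal covers. It preserves all isometries and changes the metrics by a bounded factor. After adjusting the constants, we may therefore work with structures satisfying (0.1) and
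$$|\nabla^lR|\le A_l(n),\qquad l\ge0. \tag{2.1}$$

We consider a sequence of $(\omega,\epsilon_j)$-equivalences with $\epsilon_j\to0$, and usually omit the index $j$. Constants $c,C>0$ are independent of $j$. The symbol $o(1)$ denotes a quantity tending to zero *uniformly on the whole manifold*. A homotopy is *small* if its tracks have diameter $o(1)$ in the orbit space. It suffices to deform $h$ to a conjugacy by a small homotopy. There are three steps.

**Step 1.** Construct a stratified homeomorphism $\Psi:X_1\to X_2$ with $d(\Psi p_1,p_2h)=o(1)$ (Proposition 4.1).

**Step 2.** Deform $h$ to a map $\Phi_1$ with $p_2\Phi_1=\Psi p_1$ (Proposition 5.2).

**Step 3.** Average $\Phi_1$ along the orbits to obtain a conjugacy (Proposition 6.1).

Uniformity will always come from the following principle. To perform a construction at every $x\in X_1$ with error $o(1)$, it is enough to show that, for each $\mu>0$, every sequence of points $x^j$ has a subsequence along which the construction is possible with error $\le\mu$.

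The division into three steps follows [JX], but no derivative of $h$ is used here. Step 1 adapts Perelman's gluing argument [Ka]. Topological stability of orbit spaces was combined with Palais' theory by Harvey [Ha], for compact group actions. Step 3 is the averaging of [CFG, §7], with the barycenter of [BK] removing the need for the actions to be close. The formulation of Theorem 2.1 is modeled on the approximation theorem of Chapman and Ferry [CF].

## 3. Local Limits

**Lemma 3.1.** *Let $\mathfrak n$ be a pure structure whose metric satisfies (2.1).*

1. *The O'Neill tensors of $FM\to Y$, the curvature of $Y$, and all their derivatives are uniformly bounded. Also $|[\xi,\eta]|_z\le C|\xi|_z|\eta|_z$.*
2. *A uniform positive lower bound for any one of the following gives one for the others: the volumes of unit balls in $X$, the volumes of unit balls in $Y$, and the injectivity radius of $Y$.*

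*Proof.* (1) The Killing identity $\nabla^2\xi=R*\xi$ gives $|\nabla^l\tilde\xi|\le C_l|\tilde\xi|$ pointwise on $FM$. Choose a basis of $\mathfrak n$ that is orthonormal at a given frame. It follows that all derivatives of the projection onto the vertical distribution are bounded there. O'Neill's formula completes the proof.

(2) The two conditions on $Y$ are equivalent by (1) and [CGT]. By (N3), the principal isotropy group $K$ of $Y$ is finite. Principal $O(n)$-orbits have volume at most $\operatorname{vol}O(n)$, so the coarea formula carries the volume bound from $Y$ to $X$. The converse needs two observations.

First, every unit ball in $M$ contains a ball $B_c(z')$ on which
$$|\nabla\xi|\le C|\xi|\qquad\text{for all }\xi\in\mathfrak n. \tag{3.1}$$
Otherwise take a sequence of counterexamples with $c\to0$ and $C\to\infty$, and pull back to tangent balls of fixed radius. The metrics subconverge smoothly. Bases orthonormal for $|\cdot|_z$ subconverge to a basis of a nilpotent algebra of Killing fields. This algebra has a free point by (N3). Near that point (3.1) holds with fixed constants for large $j$, a contradiction.

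Second, $|K|\le C(n)$. An element of $K$ is the differential of an isometry $\iota=\gamma a$ fixing a point of $\tilde M$, where $\gamma$ is a deck transformation and $a\in N$. On $\mathfrak n/[\mathfrak n,\mathfrak n]$, the map $\operatorname{Ad}\iota$ preserves the lattice determined by $\Lambda$. If it acts trivially there, it is unipotent and of finite order, hence trivial on $\mathfrak n$. Then $\iota$ fixes the tangent space of the orbit. It also fixes the normal space, since the orbit is principal. Thus $K$ embeds in $GL(l,\mathbb Z)$ with $l\le n$, and Minkowski's bound applies.

By (3.1), at frames over $B_c(z')$ the $O(n)$-directions make a definite angle with the fibers of $FM\to Y$. So the principal $O(n)$-orbits over $B_c(pz')$ have volume at least $c/|K|$. By Bishop–Gromov in $X$ and the coarea formula, the unit neighborhood of every $O(n)$-orbit in $Y$ has volume bounded below. This neighborhood is covered by $C(n)$ congruent balls of radius $2$, and the claim follows. ∎

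Take a sequence of structures satisfying (0.1) and (2.1), and points $x^j\in X^j$. By Lemma 3.1, the manifolds $Y^j$, based at the orbits over $x^j$, subconverge smoothly to a complete manifold $Y^\infty$ with at most two components. The Killing fields generating the $O(n)$-actions are bounded, so the actions subconverge smoothly too. By [GK], the embeddings that realize the convergence can be made equivariant.

Put $X^\infty=Y^\infty/O(n)$. We obtain stratified open embeddings $e$ of larger and larger balls of $X^\infty$ into $X^j$. Their distortion on bounded sets tends to zero, and their images contain larger and larger balls about $x^j$. We call this a *local limit*.

Now take local limits of $X_1$ at $x^j$ and of $X_2$ at a point of $p_2h(O_{x^j})$. By the Arzelà–Ascoli argument, a subsequence of $h,h'$ induces continuous maps between $X_1^\infty$ and $X_2^\infty$. These are mutually inverse, because the homotopies are small. So there is a homeomorphism $\psi:X_1^\infty\to X_2^\infty$ with
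$$d(p_2h,\ e_2\psi e_1^{-1}p_1)\to0\quad\text{over bounded sets.} \tag{3.2}$$

**Lemma 3.2.** *The homeomorphism $\psi$ is stratified.*

*Proof.* Call a ball $B=B_r(x)\subset X_i^\infty$ *tubular* if $r$ is less than the normal injectivity radius of the $O(n)$-orbit over $x$. Put $U(B)=p_i^{-1}(e_iB)$. Transfer the radial contraction of the tube to $Y_i$, lift it horizontally to $FM_i$, and divide by $O(n)$. This deformation retracts $U(B)$ onto $O_{e_ix}$.

For $x'\in B$, the resulting map $O_{e_ix'}\to O_{e_ix}$ has the form $F/K'\to F/K$. Here $F$ is a fiber of $FM_i\to Y_i$, and $K'\subset K$ are the isotropy groups, which act freely on $F$. This map is a fiber bundle with fiber the closed manifold $K/K'$. It is a homotopy equivalence exactly when $K'=K$. Hence, for a tubular ball $B'\subset B$ centered at $x'$,
$$U(B')\hookrightarrow U(B)\text{ is a homotopy equivalence}\iff x'\text{ lies in the stratum of }x. \tag{3.3}$$

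Let $B_1,B_2$ be tubular balls about $x,\psi(x)$ with $\psi(\bar B_1)\subset B_2$. Choose smaller concentric balls $\hat B_i$ with $\psi^{-1}(\hat B_2)\Subset B_1$ and $\psi(\hat B_1)\Subset\hat B_2$. For large $j$ we have maps
$$U(\hat B_1)\xrightarrow{h}U(\hat B_2)\xrightarrow{h'}U(B_1)\xrightarrow{h}U(B_2).$$
Consecutive composites are homotopic to the inclusions. By interleaving, $h:U(B_1)\to U(B_2)$ is a homotopy equivalence.

Given $x'\in B_1$, the same holds for suitable tubular balls $B_i'\subset B_i$ about $x'$ and $\psi(x')$. By (3.3), $x'$ is in the stratum of $x$ if and only if $\psi(x')$ is in the stratum of $\psi(x)$. Thus $\psi$ identifies the germs of the two strata, and their dimensions agree. ∎

## 4. Homeomorphism $\Psi$ between Orbit Spaces

Choose a maximal $1$-separated set in $X_1$. By volume comparison, it can be colored with $\nu=\nu(n)$ colors so that points of the same color are more than $20$ apart. For $0\le k\le\nu$, put $r_k=3-k/\nu$. Let $W_k(r)$ be the union of the open $r$-balls about the points of color $\le k$. Then $W_0(r)=\emptyset$ and $W_\nu(r_\nu)=X_1$.

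**Proposition 4.1.** *For large $j$ there is a stratified homeomorphism $\Psi:X_1\to X_2$ with $d(\Psi p_1,p_2h)=o(1)$.*

*Proof.* Call a stratified open embedding of an open subset of $X_1$ into $X_2$ *admissible* if it satisfies this estimate. We construct admissible maps $\Psi_k$ on $W_k(r_k)$ by induction.

Suppose $\Psi_k$ is given. We claim that each point $x$ of color $k+1$ has an admissible map $\Psi_x$ on $B_5(x)$ that agrees with $\Psi_k$ on $W_k(r_{k+1})\cap B_5(x)$.

Take a sequence of such points and pass to local limits. We may assume that the colored points in $B_{10}(x)$ converge. Since $r_{k+1}<r_k$, there are a compact set $C$ and a bounded open set $U\supset C$ in $X_1^\infty$ such that, for large $j$,
$$W_k(r_{k+1})\cap B_5(x)\subset e_1(C),\qquad e_1(U)\subset W_k(r_k).$$
By (3.2) and Lemma 3.2, the maps $\psi^{-1}e_2^{-1}\Psi_ke_1|_U$ are stratified open embeddings converging to the inclusion. Let $H_j$ be given by (S). Then $\Psi_x=e_2\psi H_je_1^{-1}$ proves the claim.

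Define $\Psi_{k+1}$ to be $\Psi_k$ on $W_k(r_{k+1})$ and $\Psi_x$ on $B_{r_{k+1}}(x)$. This is a stratified local homeomorphism satisfying the estimate. Two points with the same image are $o(1)$-close, as one sees by applying $h'$. So either both lie in $W_k(r_{k+1})$, or both lie in one ball $B_5(x)$, where $\Psi_{k+1}$ agrees with $\Psi_x$. In either case they coincide. This completes the induction.

The open embedding $\Psi=\Psi_\nu$ is proper, again by the estimate for $h'$. Since $X_2$ is connected, $\Psi$ is onto. ∎

## 5. Orbit-Preserving Map $\Phi_1$ on Total Spaces

Identify $X_1$ and $X_2$ with one space $X$ by $\Psi$, and let $m=\dim X$. Being $o(1)$ means the same in both metrics. The maps $h$ and $h'$ now move points of $X$ by $o(1)$.

Consider a triangulation of part of $X$ whose open simplices $\sigma^\circ$ lie in strata. Let $t_w$ be the barycentric coordinates. For a simplex $\sigma$ whose open star is open in $X$, and $0\le\delta<1/(m+1)$, put
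$$V^\sigma_\delta=\{t_w>\delta\text{ for all vertices }w\text{ of }\sigma\},\qquad U^\sigma_{i,\delta}=p_i^{-1}(V_\delta^\sigma),\qquad U_i^\sigma=U^\sigma_{i,0}.$$

**Lemma 5.1.** *For $x\in\sigma^\circ\cap V^\sigma_\delta$, the inclusion $p_i^{-1}(x)\hookrightarrow U^\sigma_{i,\delta}$ is a homotopy equivalence.*

*Proof.* Write $V=V_\delta^\sigma$. For $0<t\le1$, the maps $y\mapsto x+t(y-x)$ preserve $V$ and keep each point in its open simplex. Their images $V_t$ form a neighborhood basis at $x$.

By (P), the homotopy from $1$ to a given $t>0$ lifts equivariantly to $Y_i$. It lifts further through the equivariant bundle $FM_i\to Y_i$, and so descends to $M_i$. Hence $p_i^{-1}(V_t)\hookrightarrow p_i^{-1}(V)$ is a homotopy equivalence. Now interleave these sets with tubes about $p_i^{-1}(x)$. ∎

**Proposition 5.2.** *For large $j$ there is a small homotopy from $h$ to a map $\Phi_1$ with $p_2\Phi_1=p_1$. This map restricts to a homotopy equivalence between corresponding orbits.*

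*Proof.* We use induction on the colors. A small homotopy does not affect the properties of $h$ and $h'$ stated above. So assume that $p_2h=p_1$ over $W=W_k(r_k)$, and put $W'=W_k(r_{k+1})$.

For each $x$ of color $k+1$, we will find a small homotopy, supported over $B_4(x)$ and stationary over $W'$, after which $p_2h=p_1$ over $B_3(x)$. These homotopies have disjoint supports and together give the induction step.

Take a sequence of such points, a local limit, and $0<\mu<1/(10\nu)$. By (T) and subdivision, triangulate $X_1^\infty$ with mesh $<\mu$ on the ball of radius $10$. Transfer this part to $X$ by $e_1$. Let $K$ be the finite complex formed by the simplices meeting the closed ball of radius $5$ in the limit, together with their faces. Let $K_0\subset K$ consist of the simplices all of whose vertices have open star in $W$. It contains every simplex of $K$ within distance $\mu$ of $W'$.

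Put $\delta=1/(4m+4)$. For large $j$, the maps $h,h'$ and their homotopies change the barycentric coordinates by less than $\delta$. By Lemma 5.1 and interleaving, for $\sigma\in K$ the maps
$$U^\sigma_{1,3\delta}\xrightarrow{h}U^\sigma_{2,2\delta}\xrightarrow{h'}U^\sigma_{1,\delta}\xrightarrow{h}U^\sigma_2 \tag{5.1}$$
are all homotopy equivalences.

*(a) Universal covers of the target orbits.* Consider pairs $(z,[c])$, where $z\in U^\sigma_{1,\delta}$ and $[c]$ is a homotopy class, with fixed ends, of paths in $U_2^\sigma$ starting at $h(z)$. These pairs form a covering space of $U^\sigma_{1,\delta}\times U^\sigma_2$.

By Lemma 5.1, coverings of this product, and maps between them, extend uniquely over $U_1^\sigma\times U_2^\sigma$. Let $P^\sigma$ be the extended covering, with the length metric $d_\sigma$ lifted from $M_1\times M_2$. If $\sigma$ is a face of $\sigma'$, inclusion of paths extends uniquely to a $1$-Lipschitz map $P^{\sigma'}\to P^\sigma$. By uniqueness, these maps are compatible with composition. We omit them from the notation.

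For $z$ over $K$, let $\sigma(z)$ be the simplex whose interior contains $p_1z$. Let $E_z$ be the part of $P^{\sigma(z)}$ lying over $\{z\}\times p_2^{-1}(p_1z)$. By Lemma 5.1, it is a universal cover of that orbit. So barycenters are defined in $E_z$.

Fix $a$ over $K$. Choose a small ball $B$ about $a$ and a small tube $T$ about $p_2^{-1}(p_1a)$. Over $B\times T$, the covering $P^{\sigma(a)}$ is $B\times\tilde T$, with $\tilde T$ the universal cover. By (N2), for $z$ near $a$ the retraction gives a surjective affine map $\varrho_z:E_z\to E_a$, and
$$\sup_{q\in E_z}d_{\sigma(a)}(q,\varrho_zq)\to0\qquad\text{as }z\to a. \tag{5.2}$$
Since $\varrho_z$ commutes with barycenters, we obtain:

(∗) Suppose that $z\to a$, and that probability measures on $E_z$, supported in a fixed compact subset of $P^{\sigma(a)}$, converge there to a measure on $E_a$. Then their barycenters converge in $P^{\sigma(a)}$ to its barycenter.

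*(b) A continuous choice of points.* We choose $s(z)\in E_z$ for all $z$ over $K$ so that
$$s(z)\to s(a)\text{ in }P^{\sigma(a)}\quad\text{whenever }z\to a. \tag{5.3}$$
Then $s$ is continuous as a map into each $P^\sigma$, wherever that map is defined.

For $\sigma\in K_0$, the graph of $h$ maps $U_1^\sigma$ into $U_1^\sigma\times U_2^\sigma$. Constant paths lift it to $P^\sigma$ over $U^\sigma_{1,\delta}$. This lift extends uniquely over $U_1^\sigma$, and the extensions are compatible. They define $s$ over $K_0$.

Add the remaining simplices $\sigma$ in order of dimension, by a variant of Dugundji's extension method. Put $Z=p_1^{-1}(\sigma^\circ)$ and $A=p_1^{-1}(\partial\sigma)$. The map $p_2$ is a fiber bundle over each stratum. So every point of $E_z$, $z\in Z$, lies on a continuous local section over $Z$. If $\sigma$ is a vertex, take barycenters of local sections with respect to a partition of unity.

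Otherwise define, for $z\in Z$ and $q\in E_z$,
$$D(q)=\inf_{a\in A}d_{\sigma(a)}(q,s(a))\ \ge\ d(z,A)>0.$$
Choose $q_z\in E_z$ with $D(q_z)\le2\inf_{E_z}D$. We claim that
$$q_z\to s(a)\text{ in }P^{\sigma(a)}\quad\text{as }z\to a\in A. \tag{5.4}$$
By (5.2) and the surjectivity of $\varrho_z$, we have $D(q_z)\to0$. So there are $a_z\in A$ with $d_{\sigma(a_z)}(q_z,s(a_z))\to0$. Then $a_z\to a$, and eventually $\sigma(a)$ is a face of $\sigma(a_z)$. Hence $d_{\sigma(a)}(q_z,s(a_z))\to0$. Now (5.3) on $A$ gives (5.4).

Extend $q_z$ to a continuous section $s_z$ on a neighborhood $Z_z$ of $z$ in $Z$, chosen so small that
$$d_\sigma(s_z(z'),q_z)<\tfrac12d(z,A)\qquad\text{for }z'\in Z_z.$$
Take a locally finite partition of unity $\beta_l$ on $Z$, subordinate to sets $Z_{z_l}$. Define $s(z')$ as the barycenter of the points $s_{z_l}(z')$ with weights $\beta_l(z')$.

By (∗), condition (5.3) holds on $Z$. Suppose that $z'\to a\in A$. Whenever $\beta_l(z')\ne0$, we have $d(z_l,z')<\frac12d(z_l,A)<d(z',A)$. So all these $z_l$ tend to $a$, and all the corresponding $s_{z_l}(z')$ tend uniformly to $s(a)$ by (5.4). By (∗), $s(z')\to s(a)$. This completes the construction of $s$.

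Let $F(z)\in M_2$ be the point below $s(z)$. Then $F$ is continuous, $p_2F=p_1$ over $K$, and $F=h$ over $K_0$.

*(c) The homotopy.* Triangulate $M_1$ so finely that, near $p_1^{-1}(K)$, simplices have diameter $<\mu$ and each $t_w\circ p_1$ varies by less than $\delta$ on them. For a simplex $\Delta$ over $K$, let $\sigma_\Delta$ be spanned by the vertices $w$ with $t_w>\delta$ throughout $p_1(\Delta)$. Such vertices exist, because at each point some coordinate is at least $4\delta$. For a face $\Delta'$ of $\Delta$, we have $U_2^{\sigma_{\Delta'}}\subset U_2^{\sigma_\Delta}$.

Since $\Delta\subset U_{1,\delta}^{\sigma_\Delta}$, each $s(z)$ with $z\in\Delta$ is a class of paths in $U_2^{\sigma_\Delta}$ from $h(z)$ to $F(z)$. These classes depend continuously on $z$ and are compatible with faces.

By induction on $\dim\Delta$, we construct a homotopy $H:\Delta\times[0,1]\to U_2^{\sigma_\Delta}$ from $h$ to $F$ with tracks in these classes. Over $K_0$, take the stationary homotopy. In general, the prescribed classes ensure that the map on $\partial(\Delta\times[0,1])$ lifts to the universal cover of $U_2^{\sigma_\Delta}$. That cover is contractible by (N1) and Lemma 5.1, so the map extends.

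The tracks lie over stars, so they have diameter at most $3\mu$ in $X$. Choose a continuous $\beta:X\to[0,1]$ supported in $B_4(x)$ and equal to $1$ on $B_3(x)$. Then $H(z,t\beta(p_1z))$ is the required homotopy. Since $\mu$ was arbitrary, the induction is complete and yields $\Phi_1$.

*(d) Restriction to orbits.* Take any sequence $x^j$, and triangulate a local limit as above. Let $x^j\in\sigma^\circ$. Statement (5.1) also holds for $\Phi_1$. By Lemma 5.1, $\Phi_1:U_1^\sigma\to U_2^\sigma$ is therefore a homotopy equivalence, and so is its restriction to the orbits over $x^j$. The sequence was arbitrary, so for large $j$ this holds at every point. ∎

## 6. Conjugacy and Proofs of the Stability Theorems

The last step requires no estimates.

**Proposition 6.1.** *Let $\Phi_1:M_1\to M_2$ be continuous, cover a homeomorphism of orbit spaces, and restrict to a homotopy equivalence between corresponding orbits. Then $\Phi_1$ is homotopic to a conjugacy through maps covering the same homeomorphism.*

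*Proof.* Lift $\Phi_1$ to $F:\tilde M_1\to\tilde M_2$. For $u\in\tilde M_1$, put
$$Q_u=N_1/(N_1)^0_u,\qquad Q_u'=N_2/(N_2)^0_{F(u)}.$$
There is a unique continuous map $\varphi_u:N_1\to Q'_u$ with $\varphi_u(1)=1$ and
$$F(au)=\varphi_u(a)F(u).$$
It induces a map $Q_u\to Q'_u$, which is the lift of $\Phi_1$ to the universal covers of the orbits. By (N1) and the theorems of Auslander and Malcev, there is a homomorphism $\alpha_u:N_1\to Q'_u$, inducing an isomorphism $Q_u\to Q'_u$, such that
$$\varphi_u(\lambda a)=\alpha_u(\lambda)\varphi_u(a),\qquad\lambda\in\Lambda_1. \tag{6.1}$$

Let $\varrho$ be the retraction onto $N_2F(u)$. For $u'$ near $u$ there is a projection $Q'_{u'}\to Q'_u$, which we denote by a bar. We have
$$\varrho F(au')=\bar\varphi_{u'}(a)\,\varrho F(u').$$
By covering space theory, $\bar\varphi_{u'}(a)$ is therefore jointly continuous in $(u',a)$.

Corresponding orbits have equal dimension. By (N3), $\dim N_1=\dim N_2$, and $F$ takes free points to free points. At a free point, $\alpha_u$ is an isomorphism $N_1\to N_2$, and $\alpha_u(\lambda)=\varphi_u(\lambda)$ is continuous in $u$. Some positive power of $\alpha_u(\lambda)$ lies in $\Lambda_2$, by (N1), so it takes only countably many values. The free set is connected. Hence $\alpha_u$ is one isomorphism $\alpha$ on the whole free set. By density and the continuity of $\bar\varphi$, every $\alpha_u$ is $\alpha$ followed by the projection to $Q'_u$.

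By (6.1), the map $a\mapsto\alpha(a)^{-1}\varphi_u(a)$ is defined on the compact space $\Lambda_1\backslash N_1$. Let $b(u)\in Q'_u$ be its barycenter for the right invariant probability measure. Put
$$F_t(u)=\exp\big(t\log b(u)\big)\,F(u),\qquad0\le t\le1.$$

*Continuity.* Barycenters commute with the projections $Q'_{u'}\to Q'_u$. So $\varrho F_t(u')=\exp(t\log\bar b(u'))\,\varrho F(u')$ is continuous in $(t,u')$. The distance from $F_t(u')$ to $N_2F(u)$ equals that from $F(u')$, which tends to zero as $u'\to u$. Hence $F_t(u)$ is jointly continuous.

*Equivariance.* For $c\in N_1$ we have $\varphi_{cu}(a)=\varphi_u(ac)\varphi_u(c)^{-1}$, and so
$$\alpha(a)^{-1}\varphi_{cu}(a)=\alpha(c)\,\big[\alpha(ac)^{-1}\varphi_u(ac)\big]\,\varphi_u(c)^{-1}.$$
Taking barycenters gives $b(cu)=\alpha(c)b(u)\varphi_u(c)^{-1}$. Therefore
$$F_1(cu)=\alpha(c)F_1(u). \tag{6.2}$$

*Descent.* Suppose $F\gamma=\gamma'F$ for deck transformations $\gamma,\gamma'$. Then
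$$\varphi_{\gamma u}(\gamma a\gamma^{-1})=\gamma'\varphi_u(a)\gamma'^{-1},$$
and $\alpha$ satisfies the same identity. Conjugation by $\gamma$ preserves $\Lambda_1$ and the measure. Thus $b(\gamma u)=\gamma'b(u)\gamma'^{-1}$, and $F_t$ descends to a homotopy from $\Phi_1$ to a map $\Phi$.

By (6.2), $\Phi$ restricts to a covering map between corresponding orbits. This covering is a homotopy equivalence, hence bijective. So $\Phi$ is a continuous bijection. It is proper because it covers a homeomorphism and the $p_i$ are proper. Thus $\Phi$ is a homeomorphism, and (6.2) says that it is a conjugacy. ∎

**Proof of Theorem 2.1.** Combine Propositions 4.1, 5.2 and 6.1. ∎

**Proof of Theorem 0.1.** In each $M_i$ we have $d(pz,pw)\le d(z,w)\le d(pz,pw)+\epsilon$. Since $\omega$ is subadditive, $h$ is an $(\omega,\omega(\epsilon))$-equivalence. Apply Theorem 2.1 with $\tau/2$, and take $\epsilon<\tau/2$. ∎

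**Proof of Theorem 0.2.** Assume (2.1), and take a sequence with $\epsilon\to0$ and uniformly bi-Lipschitz homeomorphisms $h$. By Theorem 0.1, it suffices to find a pure structure $\mathfrak n'\subset\mathfrak n_2$ which has orbits of diameter $o(1)$ and satisfies (0.1) with a uniform constant.

We use the following consequence of Lemma 3.1, obtained by sliding horizontally along radial geodesics of $Y_i$.

(∗∗) A path in $FM_i$ of length $\ell\le c$, with both ends in one fiber, deforms with fixed ends into that fiber through paths of length $\le C\ell$.

*(a) The fibers of $FM_1\to Y_1$ have intrinsic diameter $o(1)$.* In a local limit, choose $y\in Y_1^\infty$ of principal type, with finite isotropy group $K$. Let $u,u'$ lie in the fiber over the corresponding point of $Y_1$. Their base points are $\epsilon$-close, so $d(u,u'A)\le\epsilon$ for some $A\in O(n)$. Then $A$ moves $y$ by $o(1)$, and hence is $o(1)$-close to $K$.

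By (∗∗), the fiber is covered by intrinsic balls of radius $o(1)$ about the $|K|$ points of $uK$. Being connected, it has diameter $o(1)$. Horizontal transport over a bounded distance changes this diameter by a bounded factor. This proves (a).

*(b) Comparison of the lattices.* Fix points $z_i\in\tilde M_i$ that correspond under a lift of $h$. Give $N_i$ the left invariant metric defined by $|\cdot|_{z_i}$. Write $\|\lambda\|=d(1,\lambda)$ and $\Lambda_i(\delta)=\{\lambda\in\Lambda_i:\|\lambda\|\le\delta\}$. We claim that, for uniform $\delta_1\le1$ and $C\ge1$, there is a map $\theta:\Lambda_1(\delta_1)\to\Lambda_2$ which preserves products within its domain and satisfies
$$C^{-1}\|\lambda\|\le\|\theta\lambda\|\le C\|\lambda\|,\qquad\Lambda_2(\delta_1/C)\subset\operatorname{im}\theta. \tag{6.3}$$

Pull the metrics back to tangent balls $B_i$ of fixed small radius at $z_i$. Consider the local deck transformations $\gamma$ of $\exp:B_i\to M_i$. Let $|\gamma|$ be the distance by which $\gamma$ moves a frame at the origin. By the curvature bound, $|\gamma|$ is comparable to the maximal displacement of $\gamma$ on any fixed smaller ball, whenever either quantity is small.

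For short $\lambda\in\Lambda_i$, the time-one flow of $\log\lambda$ is such a transformation, with $|\gamma|$ comparable to $\|\lambda\|$. This assignment preserves products. Conversely, if $|\gamma|$ is small, a short path from a frame to its image projects to a short loop in $FM_i$. Deform this loop into the fiber by (∗∗), and lift the deformation to $FB_i$. It follows that $\gamma$ comes from a short $\lambda$.

Finally, $h$ lifts to a uniformly bi-Lipschitz homeomorphism between neighborhoods of definite size of the origins. Conjugation by this lift matches the small local deck transformations and changes displacement by a bounded factor. This gives $\theta$.

*(c) The substructure.* Put $\delta_0=\delta_1/(2C)$. Every element of $\Lambda_2(\delta_0)$ is $\theta\lambda$ with $\|\lambda\|\le\delta_1/2$. By (a), a shortest path from $1$ to $\lambda$ is approximated by a chain in $\Lambda_1(\delta_1)$ with steps $o(1)$. By (6.3), $\theta\lambda$ is a product of elements of $\Lambda_2$ of norm $o(1)$.

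Thus $\Lambda'=\langle\Lambda_2(\delta)\rangle$ is the same group for all $\delta$ between some $o(1)$ and $\delta_0$. The norms vary continuously with $z_2$, so $\Lambda'$ is independent of $z_2$. It is therefore normalized by the deck group.

Let $N'$ be the smallest connected subgroup of $N_2$ containing $\Lambda'$. By Malcev's theory, $\Lambda'$ is a lattice in $N'$. The group $N'$ is normalized by the deck group, hence by $\Lambda_2$, hence by $N_2$. It defines a pure structure $\mathfrak n'\subset\mathfrak n_2$. The quotient $Y'$ of $FM_2$ by $\mathfrak n'$ has a Riemannian submersion to $Y_2$ with fibers $\Lambda_2\backslash N_2/N'$.

Each quotient in the lower central series of $N'$ is spanned by iterated commutators, of bounded length, of the short generators of $\Lambda'$. Their logarithms have norm $o(1)$, by Lemma 3.1(1). Reducing successively along the series, we write every element of $N'$ as an element of $\Lambda'$ times at most $n$ factors $\exp\xi$ with $|\xi|_{z_2}=o(1)$. So $\Lambda'$ is $o(1)$-dense in $N'$, and the orbits of $\mathfrak n'$ have diameter $o(1)$.

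If $\lambda\in\Lambda_2$ is within $\delta_0/2$ of $N'$, it is within $\delta_0$ of $\Lambda'$, and therefore belongs to $\Lambda'$. Hence the ball of radius $\delta_0/4$ about the identity in $N_2/N'$ embeds in the fiber of $Y'\to Y_2$. Its volume is at least the Euclidean one, since the exponential map of a simply connected nilpotent group preserves volume. This holds at every point. The coarea formula now bounds the volumes of unit balls in $Y'$ from below, and Lemma 3.1(2) gives (0.1) for $\mathfrak n'$. ∎

**Proof of Corollary 0.4.** By the preceding proof, it is enough to treat Theorem 0.1. Since $\Psi$ is stratified, both $X_i$ consist of one stratum, and both $p_i$ are smooth fiber bundles. In dimension $\le3$, a homeomorphism can be approximated arbitrarily well by a diffeomorphism [Mu]. So we may take $\Psi$ to be a diffeomorphism before Step 2.

After Step 2, approximate $\Phi_1$ by a smooth map covering $\Psi$. All points are free, so $\varphi_u$ and $b(u)$ are smooth in $u$. Then $\Phi$ is smooth, covers a diffeomorphism, and restricts to a diffeomorphism on each fiber. ∎

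## 7. Failure of Smooth Stability

**Proof of Theorem 0.3.** It suffices to treat $n=9$, since we can then multiply by a small flat torus. Kawakubo [Kw] proved that the inertia group of $\mathbb CP^4$ is trivial; see also [Ks, §2]. Since the signature is nonzero, $B=\mathbb CP^4$ and $B'=\mathbb CP^4\#\Sigma$ are not diffeomorphic with either orientation. Thus (3) follows from (2). Our task is to identify circle bundles over $B$ and $B'$ with a distortion that stays bounded as the fibers shrink.

*(a) A framed disc.* Let $\pi:S^9\to B$ be the Hopf bundle. Write $w\in\mathbb C^4$ as $(x,s)\in\mathbb R^7\times\mathbb R$, where $s=\operatorname{Re}w_1$. Consider two parametrizations by $\mathbb C^4\times S^1$:
$$J_0(w,u)=\frac{(e^{iu},w)}{\sqrt{1+|w|^2}},\qquad J_1(w,u)=\frac{e^{iu}(1,w)}{\sqrt{1+|w|^2}}.$$
The second trivializes $\pi$. In the first, the hemisphere
$$\{(\zeta,r,0,0,0)\in S^9:\zeta\in\mathbb C,\ r\ge0\}$$
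appears as $\{x=0,\ s\ge0\}$. Along it, the fields $\partial_{x_1},\dots,\partial_{x_7}$ are positive multiples of constant vectors. So they extend from $\{s\le3\}$ to a normal framing of the hemisphere.

The loop $u\mapsto e^{iu}I_4$ is four times the generator of $\pi_1SO(8)=\mathbb Z/2$, hence null-homotopic. Choose a smooth $A(r,u)\in SO(8)$ equal to $e^{iu}I_4$ for $r\le10$ and to the identity for $r\ge11$. The map
$$J_0(w,u)\mapsto J_0(A(|w|,u)w,u)$$
extends to a diffeomorphism of $S^9$ that carries $J_0$ to $J_1$ on $\{|w|\le10\}$.

From now on use the coordinates $J_1$, and put $Q=\{|x|<2,\ |s|<3\}\subset B$. Take the image of the hemisphere and remove its collar $\{0\le s<1\}$. We obtain an embedded closed disc $\Delta\subset S^9$ with
$$\Delta\cap(Q\times S^1)=\{0\}\times[1,3)\times S^1,$$
together with a normal framing that equals $(\partial_{x_l})$ near $\partial\Delta$.

*(b) The metrics.* Represent $\Sigma$ as a twisted sphere by a diffeomorphism $\phi$ of $\mathbb R^7$ supported in the open unit ball. Cut $B$ along $\{|x|\le1,\ s=0\}$, and glue $(x,0^-)$ to $(\phi(x),0^+)$. The result is $B'$. The same operation with $\phi\times\mathrm{id}_{S^1}$ turns $S^9$ into a principal circle bundle $\pi':M'\to B'$.

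Choose a connection form $\vartheta$ on $S^9$ equal to $du$ over $Q$. It also defines a connection on $M'$. Choose a metric $b$ on $B$ that is Euclidean on $Q$, and any smooth metric $b'$ on $B'$. For $0<t\le1$, put
$$g_t=\pi^*b+t^2\vartheta^2,\qquad g_t'=\pi'^*b'+t^2\vartheta^2.$$
By O'Neill's formulas, these metrics have uniformly bounded curvature. The fibers have length $2\pi t$, and the quotient metrics are fixed.

Off the cut, $M'$ and $S^9$ coincide. There $g_t$ and $g_t'$ are equivalent with a constant independent of $t$, because $b$ and $b'$ are equivalent up to each side of the cut.

*(c) The diffeomorphism.* Fix $t$. Make the framing of $\Delta$ normal and orthonormal for $g_t$; this does not change it near $\partial\Delta$. For small $\rho=\rho(t)<1$, the normal exponential map gives an embedding
$$E:\Delta\times\{|x|<\rho\}\to S^9$$
with three properties:

- its differential is $2$-bi-Lipschitz for the product metric $g_t|_\Delta+dx^2$;
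- it is the coordinate map near $\partial\Delta$, since $g_t=dx^2+ds^2+t^2du^2$ over $Q$;
- its image meets $Z=\{|x|\le1,\ 0\le s\le1\}\times S^1$ only in $\{s=1\}$.

As in the Alexander trick, put $\phi_\lambda(x)=\lambda\phi(x/\lambda)$. Choose a smooth function $\lambda:[0,1]\to[\rho/2,1]$ with $|\lambda'|\le2$, equal to $1$ near $0$ and to $\rho/2$ near $1$. Define $H_t:S^9\to M'$ by
$$H_t(x,s,u)=(\phi_{\lambda(s)}(x),s,u)\ \text{ on }Z,\qquad H_t(E(q,x))=E(q,\phi_{\rho/2}(x)),$$
and by the identity elsewhere. The two formulas fit smoothly across $s=1$. The jump at $s=0$ is exactly the gluing map of $M'$. Hence $H_t$ is a diffeomorphism.

With $y=x/\lambda$, we have
$$D\phi_\lambda(x)=D\phi(y),\qquad\partial_\lambda\phi_\lambda(x)=\phi(y)-D\phi(y)y,$$
and the last expression vanishes for $|y|\ge1$. On $Z$, the differential $dH_t$ is block triangular and is the identity on the circle factor. So it and its inverse are bounded, with respect to $g_t$, in terms of $\phi$ alone. On the image of $E$, they are bounded by $4\max(\|D\phi\|_\infty,\|D\phi^{-1}\|_\infty)$.

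By (b), the map $H_t:(S^9,g_t)\to(M',g'_t)$ is therefore $L$-bi-Lipschitz with $L$ independent of $t$. Take the metrics $g_t$ and $H_t^*g'_t$ with their circle actions. Multiply both by one fixed constant to obtain $|\sec|\le1$, and let $t$ be small. This proves (1) and (2). ∎
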